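\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Spc}{\mathscr{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\bD}{\mathbf{D}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Lim}{lim}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{con}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{egs}[thm]{Examples}

\title{The shapes which characterize stable homotopy theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

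\begin{document}

\begin{abstract}
We determine all small categories $A$ such that a derivator is stable precisely when colimits of shape $A$ commute with arbitrary limits. We also determine all pairs $(A,B)$ of homotopy finite categories such that stability amounts to the commutativity of $A$-colimits with $B$-limits, both for pointed and for general derivators. For connected finite posets and general derivators, this happens exactly when neither $A$ nor $B$ is rationally acyclic. The left Kan extensions which commute with all right Kan extensions in every stable derivator are described by a homological finiteness condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The homotopy theories of spectra and of chain complexes are \emph{stable}: they have a zero object, and their homotopy pushout squares are the same as their homotopy pullback squares. Stability can also be read as a rule for exchanging limits and colimits. Working with derivators, Groth \cite{Gro16a} proved that it is equivalent to the commutativity of all homotopy finite colimits with all homotopy finite limits. It is also equivalent to the commutativity of left homotopy finite left Kan extensions with all right Kan extensions and, in the pointed case, to the commutativity of cones with fibers.

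Groth and Shulman \cite{GS17} placed these results in a general framework. Given a class $\Phi$ of small categories, they call a derivator \emph{left $\Phi$-stable} if colimits with shapes in $\Phi$ commute with all limits. They show that the two shapes $\emptyset$ and $\ulcorner$, which index initial objects and pushouts, already cut out the stable derivators. These theorems exhibit particular lists of shapes which characterize stability. Our aim is to find all of them.

\vspace{2mm}
\textbf{Question:} For which shapes is the commutativity of colimits with limits equivalent to stability?
\vspace{2mm}

An object of a category is \emph{weakly terminal} if every object admits a morphism to it. A small category $A$ is \emph{of type FP} if the constant functor $\Z\colon A\op\to\mathrm{Ab}$ has a finite resolution by finitely generated projectives. It is \emph{rationally acyclic} if its nerve has the rational homology of a point. We consider four conditions on~$A$.
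\begin{enumerate}
\item[(S1)] The category $A$ is of type FP.
\item[(S2)] The category $A$ is not rationally acyclic.
\item[(S3)] The category $A$ has no weakly terminal object.
\item[(S4)] For some $a\in A$, the category $(a/A)$ has no weakly terminal object.
\end{enumerate}
The following is a special case of Theorem~\ref{thm:one}, which treats arbitrary classes of non-empty shapes.

\begin{thmA}
The following are equivalent for a small category $A$.
\begin{enumerate}
\item The stable derivators are precisely the derivators in which colimits of shape $A$ commute with all limits.
\item The category $A$ satisfies \textup{(S1)--(S4)}.
\end{enumerate}
\end{thmA}

The four conditions are independent. If one of them fails, a counterexample is provided, respectively, by chain complexes of abelian groups, augmented rational chain complexes, the two-element lattice, or sup-lattices. The theorem says that there are no further obstructions.

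For homotopy finite categories, (S1) is automatic and (S4) says that some connected component has no terminal object. In this case a single limit shape suffices (Theorems~\ref{thm:pointed} and~\ref{thm:two}).

\begin{thmB}
Let $A$ and $B$ be homotopy finite categories, and consider the property that $A$-colimits and $B$-limits commute.
\begin{enumerate}
\item It characterizes stability among all derivators if and only if both $A$ and $B\op$ satisfy \textup{(S2)}, \textup{(S3)}, and \textup{(S4)}.
\item It characterizes stability among pointed derivators if and only if both $A$ and $B\op$ satisfy \textup{(S4)}.
\end{enumerate}
\end{thmB}

Groth's class of left homotopy finite functors can be enlarged, and the optimal class is the following one (Theorem~\ref{thm:FP}).

\begin{thmC}
Left Kan extensions along $u\colon A\to A'$ commute with all right Kan extensions in every stable derivator if and only if, for every $a'\in A'$, the functor $\Z A'(u-,a')\colon A\op\to\mathrm{Ab}$ has a finite resolution by finitely generated projectives.
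\end{thmC}

The derivator of spectra is the stabilization of the derivator of spaces \cite{Hel97}, so these theorems have consequences of the following kind.

\vspace{2mm}
\textbf{Answer:} To pass from spaces to spectra, it is enough to impose in a universal way that colimits and limits commute over one finite poset. The four-element model of the circle will do, and so will the face poset of a triangulation of $\mathbb{CP}^2$. The face poset of a triangulation of $\mathbb{RP}^2$ does not characterize stability.
\vspace{2mm}

The closest earlier results are those of \cite{Gro16a,GS17}. Commuting pairs of shapes in the category of sets are studied in \cite{BJLS15}, and Campion \cite{Cam23} relates stability to the existence of duals in monoidal $\infty$-categories. Theorem~C is a form, for derivators, of the principle that absolute weights are the dualizable ones \cite{Str83}. Its analogue for stable $\infty$-categories is presumably known to experts, and its proof adapts arguments of Wall \cite{Wal65} and Bieri--Eckmann \cite{BE74}. The main contributions of this paper are Theorems~A and~B. Two variants which we do not settle are recorded in Remark~\ref{rmk:open}.

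The paper is organized as follows. In \S\ref{sec:spans} we extract pushouts from colimits of other shapes, and in \S\ref{sec:FP} we prove Theorem~C. In \S\ref{sec:zero} the thick subcategory theorem is used to produce zero objects. In \S\ref{sec:semi} we show that, for an arbitrary shape, (S4) leads from semiadditivity to stability. The classification is assembled in \S\ref{sec:class}.

\vspace{2mm}
\textbf{Prerequisites.} We use the basic calculus of derivators as in \cite{Gro13,GPS14,Gro16b}. Derivators are defined on all small categories and are \emph{not} assumed to be strong. A category is \emph{homotopy finite} if it is equivalent to a finite skeletal category without non-identity endomorphisms. We write $A\perp B$ if $A$-colimits and $B$-limits commute in the derivator $\D$ at hand. This means that $\Lim_B\colon\D^B\to\D$ preserves $A$-colimits or, equivalently, that $\colim_A\colon\D^A\to\D$ preserves $B$-limits \cite[Lem.~4.8]{Gro16b}. A morphism of derivators is \emph{continuous} if it preserves all limits, and it then preserves all right Kan extensions. The dual notion is \emph{cocontinuous}.

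Let $\Spc$ and $\Spc_\ast$ be the derivators of spaces and of pointed spaces. We use the following theorem of Cisinski \cite{Cis08}. For every derivator $\E$, evaluation at the Yoneda embedding is an equivalence from the category of cocontinuous morphisms $\Spc^{A\op}\to\E$ to $\E(A)$. If $\E$ is pointed, the same holds for $\Spc_\ast^{A\op}$. In the pointed case we write $Q\mapsto Q\wedge_AX$ for the morphism classified by $X\in\E(A)$, and $Q\mapsto Q\wedge x$ if $A$ is the terminal category~$\one$.

\section{Spans and parallel pairs}\label{sec:spans}

In this section we show that, for many shapes $A$, a morphism which preserves $A$-colimits has to preserve pushouts. We write $\two=\one\sqcup\one$ and $P=(0\rightrightarrows1)$, and $\ulcorner$ is the span $(1,0)\leftarrow(0,0)\to(0,1)$. A category is \emph{disconnected} if it has at least two components, in which case it admits $\two$ as a retract.

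\begin{lem}\label{lem:retract}
Let $G$ be a morphism of derivators which preserves $A$-colimits.
\begin{enumerate}
\item If $A'$ is a retract of $A$, then $G$ preserves $A'$-colimits.
\item If $A'\subseteq A$ is a cosieve and $G$ preserves initial objects, then $G$ preserves $A'$-colimits.
\end{enumerate}
\end{lem}
\begin{proof}
Let $s\colon A'\to A$ and $r\colon A\to A'$ satisfy $rs=\mathrm{id}$. The composite of the canonical maps $\colim_{A'}X\to\colim_Ar^\ast X\to\colim_{A'}X$ is the identity. By the functoriality of mates, the comparison map of $G$ at $X$ is a retract of the one at $r^\ast X$. This proves (i).

If $j\colon A'\to A$ is a cosieve, then $j_!$ is extension by initial objects \cite[Prop.~1.23]{Gro13}, so $G$ preserves it. Now use $\colim_{A'}\cong\colim_A\circ j_!$.
\end{proof}

\begin{lem}\label{lem:connected}
A connected category $A$ which satisfies \textup{(S1)} and \textup{(S3)} admits $\ulcorner$ as a retract.
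\end{lem}
\begin{proof}
Since $\Z$ is finitely generated, there are objects $t_1,\ldots,t_n$ such that every object maps to one of them. Choose $n$ minimal. Then $n\geq2$ by (S3). For $i\neq j$, no object receives morphisms from both $t_i$ and $t_j$: such an object would map to some $t_k$, making $t_i$ or $t_j$ redundant.

The sieves generated by the $t_i$ cover $A$, and by connectedness they are not pairwise disjoint. So there is a span $t_i\leftarrow a\to t_j$ with $i\neq j$. The cosieves generated by $t_i$ and by $t_j$ are disjoint, and neither contains $a$. Sending them to $(1,0)$ and $(0,1)$, and all other objects to $(0,0)$, defines a retraction onto this span.
\end{proof}

\begin{lem}\label{lem:finite}
Let $A$ be finite and skeletal, without non-identity endomorphisms. Then $A$ satisfies \textup{(S4)} if and only if some component of $A$ has no terminal object. In this case some cosieve in $A$ admits $\ulcorner$ or $P$ as a retract.
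\end{lem}
\begin{proof}
The objects of $A$ are partially ordered by the existence of morphisms. Call an object \emph{branching} if it is the source of two distinct morphisms with maximal targets. If there is no branching object, then every maximal object is terminal in its component, and every $(a/A)$ has a terminal object. If $a$ is branching, then its component has no terminal object. Moreover $(a/A)$ has no weakly terminal object, since the only morphisms out of maximal objects are identities. This proves the first claim.

Let $a$ be maximal among the branching objects, and let $A'$ be the cosieve which it generates. Suppose first that $A'$ contains distinct maximal objects $t,t'$. Sending them to $(1,0)$ and $(0,1)$, and everything else to $(0,0)$, retracts $A'$ onto a span $t\leftarrow a\to t'$.

Otherwise $A'$ has a single maximal object $t$, and there are morphisms $f\neq g\colon a\to t$. Every $b\neq a$ in $A'$ has a unique morphism $\tau_b\colon b\to t$. Send all such $b$ to $t$ and all morphisms between them to the identity. Send $h\colon a\to b$ to $f$ if $\tau_bh=f$, and to $g$ otherwise. This retracts $A'$ onto the parallel pair $f,g$.
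\end{proof}

\begin{prop}\label{prop:pushouts}
Let $A$ be a homotopy finite category satisfying \textup{(S4)}, and let $G$ be a morphism of derivators which preserves initial objects and $A$-colimits. If $X$ is a span such that $G$ preserves the coproduct $X_{1,0}\sqcup X_{0,1}$, then $G$ preserves the pushout of $X$.
\end{prop}
\begin{proof}
By Lemmas~\ref{lem:retract} and~\ref{lem:finite}, $G$ preserves either all pushouts or all $P$-colimits. In the second case, let $u\colon\ulcorner\to P$ send the two arrows of the span to the two arrows of $P$. The category $(u/0)$ is a point, and $(u/1)$ has two components, each with a terminal object. Hence $u_!X$ has the form $X_{0,0}\rightrightarrows X_{1,0}\sqcup X_{0,1}$, and $G$ preserves this Kan extension. It remains to use $\colim_\ulcorner\cong\colim_P\circ u_!$.
\end{proof}

We close the section with two elementary consequences of commutativity. The first is a variant of an observation in \cite[\S3]{GS17}, and the argument for the second is folklore.

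\begin{lem}\label{lem:semi}
If $\two\perp\two$ in $\D$, then $\D$ is pointed and semiadditive.
\end{lem}
\begin{proof}
The canonical map $(x\times z)\sqcup(w\times y)\to(x\sqcup w)\times(z\sqcup y)$ is invertible. Take $z$ and $w$ to be initial. For terminal $x$ and $y$ we obtain $\emptyset\cong\ast$. For general $x$ and $y$ we then obtain that $x\sqcup y\to x\times y$ is invertible.
\end{proof}

\begin{lem}\label{lem:squares}
If $\ulcorner\perp\lrcorner$ in $\D$, then a square in $\D$ is cartesian if and only if it is cocartesian.
\end{lem}
\begin{proof}
By duality we only consider a cocartesian square $X$. Let $Y\in\D(\square\times\square)$ be its restriction along the meet operation of the lattice $\square=[1]\times[1]$. For $p\neq(1,1)$, the squares $Y(p,-)$ and $Y(-,p)$ are constant in one direction and hence bicartesian. For $p=(1,1)$ both are equal to $X$.

Thus $Y$ is cocartesian in the first variable, so that $X\cong\colim_\ulcorner(Y|_{\ulcorner\times\square})$. Moreover, $Y|_{\ulcorner\times\square}$ is a cartesian square in $\D^\ulcorner$. Since $\colim_\ulcorner$ preserves cartesian squares, $X$ is cartesian.
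\end{proof}

\section{Continuous left Kan extensions in stable derivators}\label{sec:FP}

In this section we prove Theorem~C. By a \emph{module} we mean a functor $A\op\to\mathrm{Ab}$. It is \emph{of type FP} if it has a finite resolution by direct summands of finite sums of the modules $\Z A(-,a)$. Homotopy finite categories are of type FP, as one sees from the normalized bar resolution. The nerve of a category of type FP has finitely generated total homology $\mathrm{Tor}^A_\ast(\Z,\Z)$.

The following lemma is Wall's finiteness argument \cite{Wal65}, applied to diagrams as in \cite{Luc89}. A \emph{finite complex} is a pointed presheaf of spaces built from finitely many cells $A(-,a)_+\wedge D^n$.

\begin{lem}\label{lem:wall}
Let $W\colon A\op\to\mathrm{Set}$ be such that $\Z W$ is of type FP. Then $Q=\Sigma^2W_+$ is a retract in $\Spc_\ast(A\op)$ of a finite complex with cells of dimension at least two.
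\end{lem}
\begin{proof}
The values of $Q$ are simply connected, and their reduced homology is $\Z W$, concentrated in degree two. For $n\geq2$ we construct finite complexes $Q_n$, with cells of dimensions $2,\ldots,n$, and pointwise $n$-connected maps $Q_n\to Q$. A finite set of generators of $\Z W$ gives $Q_2$.

Given $Q_n$, its cellular chains form an exact sequence
\[
C_n\to\cdots\to C_2\to\Z W\to0
\]
with all $C_i$ finitely generated and free. By the relative Hurewicz theorem, $\pi_{n+1}(Q,Q_n)$ is the kernel of the leftmost map. This kernel is finitely generated by Schanuel's lemma. Attaching one cell for each generator yields $Q_{n+1}$.

The union of the $Q_n$ is a cellular model of $Q$, and its chain complex is a free resolution of $\Z W$ shifted by two. The obstructions to a homotopy section of $Q_n\to Q$ lie in the groups
\[
\widetilde H^{k+1}(Q;\pi_k)\cong\mathrm{Ext}^{k-1}(\Z W,\pi_k),\qquad k\geq n,
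\]
where $\pi_k$ is the $k$-th homotopy module of the homotopy fiber. These groups vanish as soon as $n-1$ exceeds the projective dimension of $\Z W$.
\end{proof}

\begin{thm}\label{thm:FP}
The following are equivalent for a functor $u\colon A\to A'$ between small categories.
\begin{enumerate}
\item The morphism $u_!\colon\D^A\to\D^{A'}$ is continuous for every stable derivator $\D$.
\item The morphism $u_!$ preserves products in the derivator of chain complexes of abelian groups.
\item For every $a'\in A'$ the module $\Z A'(u-,a')$ is of type FP.
\end{enumerate}
In particular, $A$-colimits commute with all limits in all stable derivators if and only if $A$ is of type FP.
\end{thm}
\begin{proof}
Clearly (i) implies (ii). The remaining implications can be checked one object at a time, so we fix $a'$ and put $W=A'(u-,a')$.

Assume (ii). On the derived category of $\mathrm{Ab}^A$ we have $(u_!X)_{a'}\cong\Z W\otimes^L_AX$. Hence $H_0(\Z W\otimes_A^L-)$ is a homological functor which preserves products. By Brown representability for the dual of a compactly generated triangulated category \cite{Kra02}, it is isomorphic to $\Hom(c,-)$ for some $c$. The functor also preserves sums, so $c$ is compact, that is, perfect.

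Let $c^\vee$ be the dual perfect complex of modules. The identity of $c$ determines an element of $H_0(\Z W\otimes^L_Ac)\cong\Hom(c^\vee,\Z W)$. This map induces the isomorphism
\[
H_0(c^\vee\otimes^L_AX)\cong\Hom(c,X)\cong H_0(\Z W\otimes_A^LX)
\]
for all $X$. Taking for $X$ the shifts of the functors $\Z A(a,-)$ shows that $c^\vee\to\Z W$ is a quasi-isomorphism. So $\Z W$ is perfect, which is (iii).

Now assume (iii). Let $\D$ be stable and let $X\in\D(A\times B)=\D^B(A)$. By Cisinski's theorem, the counit $\pi_B^\ast\Lim_BX\to X$ induces a modification
\[
\theta_Q\colon Q\wedge_A\Lim_BX\to\Lim_B(Q\wedge_AX)
\]
between morphisms $\Spc_\ast^{A\op}\to\D$. It is invertible on the presheaves $A(-,a)_+$.

Both morphisms preserve zero objects and pushouts, because $\Lim_B$ is exact. So the class of $Q$ for which $\theta_Q$ is invertible is closed under cofibers, and it contains the finite complexes of Lemma~\ref{lem:wall}. It is closed under retracts. Since $\Sigma$ is an equivalence of $\D$, it contains $Q$ whenever it contains $\Sigma Q$. By Lemma~\ref{lem:wall} it therefore contains $W_+$.

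Finally, $W_+$ is the homotopy colimit of the $A(-,a)_+$ over $(u/a')$. Hence $\theta_{W_+}$ is the canonical map $(u_!\Lim_BX)_{a'}\to\Lim_B(u_!X)_{a'}$, and (i) follows.
\end{proof}

\begin{rmk}
This class is strictly larger than that of the left homotopy finite functors. There are groups $G$ of type FP which are not finitely presented \cite{BB97}. The category $BG$ then receives no homotopy final functor from a homotopy finite category, since such a functor would provide a finite $K(G,1)$.
\end{rmk}

\section{Zero objects and rational homology}\label{sec:zero}

Lemma~\ref{lem:squares} provides only one half of stability. In this section we use (S2) to obtain the missing zero object. We need the thick subcategory theorem of Hopkins and Smith \cite{HS98} in the following integral form \cite[Cor.~9.5]{Bal10}: every proper thick subcategory of the homotopy category of finite spectra consists of spectra with trivial rational homology.

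\begin{lem}\label{lem:thick}
Let $\D$ be a derivator whose cartesian and cocartesian squares coincide. Let $A$ be a non-empty category satisfying \textup{(S1)} and \textup{(S2)}, and let $x\in\D(\one)$. If the counit $\colim_A\pi_A^\ast x\to x$ is invertible, then $x$ is initial.
\end{lem}
\begin{proof}
Let $h\colon\Spc\to\D$ be the cocontinuous morphism with $h(\ast)=x$. Let $\mathcal N$ be the class of pointed spaces $K$ for which $h(K)\to h(\ast)$ is invertible. It is closed under retracts. By hypothesis it contains the nerve $NA$, with any base point.

A cofiber sequence $K\to L\to M$ is a homotopy pushout square with fourth corner $\ast$, and $h$ sends it to a bicartesian square. Isomorphisms are stable under base change and cobase change. Hence $K\in\mathcal N$ if and only if $h(L)\to h(M)$ is invertible. It follows that if two of $K,L,M$ lie in $\mathcal N$, then so does the third. In particular, $K\in\mathcal N$ if and only if $\Sigma K\in\mathcal N$.

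Maps and homotopies between finite spectra are realized on finite complexes after sufficiently many suspensions. Therefore the spectra $\Sigma^{-n}\Sigma^\infty K$, with $K\in\mathcal N$ a finite complex, span a thick subcategory.

The space $\Sigma^2NA\in\mathcal N$ is simply connected and has finitely generated total homology, so it is equivalent to a finite complex. Its reduced rational homology is non-zero. The thick subcategory thus contains all finite spectra, and $S^0\in\mathcal N$. Equivalently, the coproduct inclusion $x\to x\sqcup x$ is invertible. The square which defines this coproduct is cocartesian and hence cartesian, so $\emptyset\to x$ is invertible as well.
\end{proof}

\begin{prop}\label{prop:zero}
Let $\D$ be a derivator whose cartesian and cocartesian squares coincide, and let $A$ be a non-empty category satisfying \textup{(S1)} and \textup{(S2)}. Each of the following implies that $\D$ is stable.
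\begin{enumerate}
\item The morphism $\colim_A$ preserves terminal objects.
\item We have $A\perp B$ for some non-empty $B$ such that $B\op$ satisfies \textup{(S1)} and \textup{(S2)}.
\end{enumerate}
\end{prop}
\begin{proof}
In case (i), Lemma~\ref{lem:thick} shows that the terminal object is initial. In case (ii), let $y$ be the colimit of the terminal object of $\D(A)$. The constant $B$-shaped cone on this terminal object is a limiting cone, and $\colim_A$ preserves it. So the unit $y\to\Lim_B\pi_B^\ast y$ is invertible. By the dual of Lemma~\ref{lem:thick}, $y$ is terminal, and we are in case (i).
\end{proof}

\section{From semiadditivity to stability}\label{sec:semi}

For shapes such as the monoid $(\mathbb N,+)$, the retractions of \S\ref{sec:spans} are not available. In this section we replace them by an argument which applies to every category satisfying (S4). It is modeled on the classical use of an ordering to contradict Fubini's theorem: if a set is ordered and has no greatest element, then the indicator function of $s\leq s'$ is eventually $1$ in the variable $s'$ and eventually $0$ in the variable $s$.

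It is convenient to dualize. Until the end of Proposition~\ref{prop:fubini} we assume that $\D$ is pointed, that $(a/A)$ has no weakly terminal object, and that $\Lim_I\colon\D^I\to\D$ is cocontinuous for $I=A\op$. Then $\Lim_{I^2}$ is cocontinuous as well, where $I^2=I\times I$.

Let $U\colon I\to\mathrm{Set}$ send $b$ to the non-empty set of all morphisms of $A$ with source~$b$. Define $Q\colon I^2\to\mathrm{Set}_\ast$ by $Q(b,b')=(U(b)\times U(b'))_+$. Let $\nabla\colon Q\to S^0$ be the map to the constant diagram which sends all non-base points to the non-base point. For $x\in\D(\one)$ we obtain a coherent arrow
\[
Y(x)=\Lim_{I^2}(\nabla\wedge x)\in\D([1]).
\]
Composing the unit of the limit adjunction with the map to the cone gives
\[
\iota_x\colon x\to\Lim_{I^2}(S^0\wedge x)\to CY(x).
\]
We shall construct a retraction of $\iota_x$. The next device keeps all the diagrams involved coherent.

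\begin{con}\label{con:lambda}
Let $\mathcal K$ be the category of pairs $(J,R)$, where $J$ is a small category and $R\colon J\to\mathrm{Set}_\ast$ is a functor. A morphism $(J,R)\to(J',R')$ consists of a functor $v\colon J'\to J$ and a transformation $Rv\to R'$.

Fix a small subcategory $\mathcal K_0$ which contains the data used below. The categories $J$ are the fibers of a split Grothendieck fibration $p\colon\mathcal E\to\mathcal K_0$, and the functors $R$ assemble to a functor $\widetilde R\colon\mathcal E\to\mathrm{Set}_\ast$. We put
\[
\Lambda=p_\ast(\widetilde R\wedge x)\in\D(\mathcal K_0).
\]
Right Kan extensions along fibrations are computed on the fibers \cite[Prop.~1.24]{Gro13}. So $\Lambda$ has the value $\Lim_J(R\wedge x)$ at $(J,R)$, and its underlying maps are the canonical ones. Every functor $\bD\colon Z\to\mathcal K_0$ now gives a coherent diagram $\Lambda\bD=\bD^\ast\Lambda\in\D(Z)$, and natural transformations of such functors give morphisms in $\D(Z)$. All of this is natural in $x$.
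\end{con}

\begin{prop}\label{prop:fubini}
The map $\iota_x$ admits a retraction which is natural in $x$.
\end{prop}
\begin{proof}
Put $M=U(a)$. For $s,s'\in M$, write $s\leq s'$ if $s'=gs$ for some $g$. Since $(a/A)$ has no weakly terminal object, we can choose for every $s$ an element $\bar s$ with $\bar s\not\leq s$. Let $\chi\colon(M\times M)_+\to S^0=\{0,1\}$ be the indicator function of $\leq$. Then, for all composable $g$,
\begin{equation}\label{eq:chi}
\chi(s,gs)=1\qquad\text{and}\qquad\chi(g\bar s,s)=0.
\end{equation}
We construct the retraction in four steps.

(1) Let $Z$ be the zigzag $0\leftarrow1\to2\leftarrow3\to4$. Consider the following $Z$-shaped diagrams in $\mathcal K$:
\begin{align*}
\bD_0&\colon\ (I^2,S^0)\leftarrow(I^2,Q)\to(I^2,Q)\leftarrow(I^2,Q)\to(I^2,\ast),\\
\bD_1&\colon\ (\one,S^0)\leftarrow(I,Q(a,-))\to(\one,Q(a,a))\leftarrow(I,Q(-,a))\to(\one,\ast).
\end{align*}
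The leftmost arrows are induced by $\nabla$, and the two middle arrows of $\bD_0$ are identities. The arrows of $\bD_1$ restrict along $a\colon\one\to I$. Restriction along the subcategories $\{a\}\times I$, $I\times\{a\}$, and $\{(a,a)\}$ of $I^2$ defines a transformation $\bD_0\to\bD_1$. The functor $Z\to\ulcorner$ which collapses $1,2,3$ is homotopy final, so $\colim_Z\Lambda\bD_0\cong CY(x)$.

(2) Let $Z'$ be obtained from $Z$ by replacing $1$ and $3$ with families of objects $1_s$ and $3_s$, for $s\in M$. Let $\pi\colon Z'\to Z$ be the projection. The diagrams $\bD_2,\bD_3,\bD_4$ on $Z'$ defined below all agree with $\bD_1$ at $0$, $2$, and $4$.

Both $Q(a,-)$ and $Q(-,a)$ are wedges of $M$ copies of $U_+$. Put $\bD_2(1_s)=\bD_2(3_s)=(I,U_+)$. The inclusions of the $s$-th wedge summands determine the arrows of $\bD_2$, together with a transformation $\bD_2\to\pi^\ast\bD_1$.

The induced map $\pi_!\Lambda\bD_2\to\Lambda\bD_1$ is invertible. Indeed, for $z=0,2,4$ the category $(\pi/z)$ has a terminal object. For $z=1,3$ it is the discrete category $M$, and $\Lim_I$ preserves coproducts. Hence $\colim_{Z'}\Lambda\bD_2\cong\colim_Z\Lambda\bD_1$.

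(3) Regard $s\colon a\to b_s$ as a functor $[1]\to I$ with $0\mapsto b_s$ and $1\mapsto a$. Put
\[
\bD_3(1_s)=([1],U_+\circ s),\qquad\bD_3(3_s)=([1],U_+\circ\bar s).
\]
The arrows out of these objects restrict to $1\in[1]$ and then apply the same maps out of $M_+$ as in $\bD_2$. Restriction along $s$ and $\bar s$ gives a transformation $\bD_2\to\bD_3$.

Next, let $\bD_4(1_s)$ and $\bD_4(3_s)$ be the constant diagrams on $[1]$ with values $U(b_s)_+$ and $U(b_{\bar s})_+$. Their canonical maps to $\bD_3(1_s)$ and $\bD_3(3_s)$ determine the arrows of $\bD_4$, together with a transformation $\bD_4\to\bD_3$. Since $\Lim_{[1]}$ is evaluation at $0$, the map $\Lambda\bD_4\to\Lambda\bD_3$ is invertible.

(4) There is a cocone from $\bD_4$ to $(\one,S^0)$ which is the identity at $0$, the map $\chi$ at $2$, and the zero map at $4$. To see this, we compare the two composites out of $1_s$ and the two composites out of $3_s$. All four restrict to $1\in[1]$. Those out of $1_s$ are then given by $g\mapsto1$ and $g\mapsto\chi(s,gs)$. Those out of $3_s$ are given by $g\mapsto\chi(g\bar s,s)$ and $g\mapsto0$. They agree by \eqref{eq:chi}.

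Altogether we obtain a map, natural in $x$,
\[
CY(x)\to\colim_Z\Lambda\bD_1\cong\colim_{Z'}\Lambda\bD_2\to\colim_{Z'}\Lambda\bD_3\cong\colim_{Z'}\Lambda\bD_4\to x.
\]
Following the vertex $0$ through the four steps shows that its restriction to $\Lim_{I^2}(S^0\wedge x)$ is the projection at $(a,a)$. It is therefore a retraction of $\iota_x$.
\end{proof}

\begin{thm}\label{thm:semi}
Let $A$ be a small category satisfying \textup{(S4)}. A semiadditive derivator in which $A$-colimits commute with all limits is stable.
\end{thm}
\begin{proof}
Semiadditivity and stability are self-dual. Passing to the opposite derivator, we may assume that $\D$ is semiadditive and that Proposition~\ref{prop:fubini} applies.

Let $N\in\Spc_\ast(I^2)$ be the cofiber of $\nabla$. Its values are unreduced suspensions of non-empty sets, hence wedges of circles. By cocontinuity, $CY(x)\cong\Lim_{I^2}(N\wedge x)$. Thus $x$ is naturally a retract of the limit of a diagram whose values are coproducts of copies of $\Sigma x$. This has two consequences.

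First, $\Sigma$ reflects isomorphisms. Indeed, if $\Sigma f$ is invertible, then so is $N\wedge f$, and $f$ is a retract of its limit.

Second, $\D$ is additive. Suspensions are cogroup objects, so their shear maps $y\oplus y\to y\oplus y$ are invertible. Hence the shear map of $N\wedge x$ is invertible, because isomorphisms are detected pointwise. This property passes to the limit and then to the retract $x$.

We next claim that the fiber square of $Y(x)$ is cocartesian. The morphism $\Lim_{I^2}$ preserves both fiber squares and cocartesian squares. So it suffices to prove the claim for each value of $\nabla\wedge x$. Such a value is a coherent fold map $f=(x\oplus y\to x)$, where $y$ is a coproduct of copies of $x$.

The identity of the target of $f$ and the projection of its source onto $y$ are adjoint to morphisms $f\to1_\ast x=(x\to x)$ and $f\to0_\ast y=(y\to0)$ in $\D([1])$. The resulting morphism
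\[
f\to(x\to x)\oplus(y\to0)
\]
is the identity on targets. On sources it is a unipotent triangular matrix, which is invertible by additivity. The fiber squares of the two summands are constant in one direction, hence cocartesian. This proves the claim.

Recall the adjunctions $C\dashv1_!\dashv1^\ast$, where $1_!x=(0\to x)$. The unit $x\to1^\ast Y(x)$ and the retraction $CY(x)\to x$ are adjoint to morphisms
\[
1_!x\to Y(x)\to1_!x.
\]
By Proposition~\ref{prop:fubini}, their composite is the identity on targets, and hence is the identity. So the fiber square of $1_!x$, which is the loop square of $x$, is a retract of a cocartesian square. It is thus cocartesian, which means that the counit $\Sigma\Omega x\to x$ is invertible for every $x$.

By a triangle identity, $\Sigma$ inverts the unit $x\to\Omega\Sigma x$. Since $\Sigma$ reflects isomorphisms, the unit is invertible. Hence $\D$ is stable by \cite[Thm.~7.1]{GPS14}.
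\end{proof}

\section{The classification}\label{sec:class}

In this section we prove Theorems~A and~B. We begin with the three derivators which make (S2), (S3), and (S4) necessary.

\begin{prop}\label{prop:counter}
None of the following derivators is stable, and in each of them $\colim_A$ is continuous for all $A$ of the indicated kind.
\begin{enumerate}
\item The homotopy derivator of rational chain complexes over $\Q$, that is, of the slice $\mathrm{Ch}(\Q)_{/\Q}$, for $A$ rationally acyclic and of type FP.
\item The derivator represented by the lattice $[1]$, for $A$ with a weakly terminal object.
\item The pointed derivator represented by the category $\mathrm{Sup}$ of complete lattices and supremum-preserving maps, for $A$ such that every $(a/A)$ has a weakly terminal object.
\end{enumerate}
\end{prop}
\begin{proof}
The first two derivators are not pointed. The third is non-trivial and its suspension is zero. So none of them is stable.

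(i) Colimits in the slice are computed on underlying complexes. The limit of a $B$-diagram in the slice is the limit of the corresponding $B^\rhd$-diagram of complexes, with value $\Q$ at the terminal object. An $(A\times B)$-diagram in the slice thus corresponds to an $(A\times B^\rhd)$-diagram $X$ of complexes which is constant with value $\Q$ over the terminal object of $B^\rhd$.

Since $A$ is rationally acyclic, $\colim_AX$ again has the value $\Q$ there. So it corresponds to the $A$-colimit in the slice. The claim now follows from $A\perp B^\rhd$ for chain complexes, which holds by Theorem~\ref{thm:FP}.

(ii) In a lattice, $\colim_A$ is evaluation at any weakly terminal object.

(iii) Let $T(a)\neq\emptyset$ be the set of weakly terminal objects of $(a/A)$. We claim that $T(b)f=T(a)$ for every $f\colon a\to b$. Let $k\in T(a)$ and $s\in T(b)$. We can write $k=k'f$ and $s=gk'$, so $sf=gk$ lies in $T(a)$. We can also write $k=g'sf$, and $g's$ lies in $T(b)$. This proves the claim.

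For $X\colon A\to\mathrm{Sup}$, define
\[
\sigma_a\colon X_a\to\prod_{t\in A}X_t,\qquad\sigma_a(\xi)_t=\bigvee_{(s\colon a\to t)\in T(a)}X(s)(\xi).
\]
By the claim these maps form a cocone, so they induce $\sigma\colon\colim_AX\to\prod_tX_t$. Let $i_t\colon X_t\to\colim_AX$ be the structure maps. Since $T(a)$ is non-empty, the map $(\xi_t)\mapsto\bigvee_ti_t(\xi_t)$ is a retraction of $\sigma$. Both maps are natural in $X$. So $\colim_A$ is a retract of a continuous functor.
\end{proof}

\begin{thm}\label{thm:one}
The following are equivalent for a class $\Phi$ of non-empty small categories.
\begin{enumerate}
\item The left $\Phi$-stable derivators are precisely the stable derivators.
\item Every member of $\Phi$ satisfies \textup{(S1)}, and each of \textup{(S2)}, \textup{(S3)}, \textup{(S4)} is satisfied by some member of $\Phi$.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem~\ref{thm:FP} and Proposition~\ref{prop:counter} show that (i) implies (ii). Assume (ii). Stable derivators are left $\Phi$-stable by Theorem~\ref{thm:FP}. Conversely, let $\D$ be left $\Phi$-stable, and let $A\in\Phi$ satisfy (S3).

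If $A$ is connected, then $\ulcorner\perp\lrcorner$ by Lemmas~\ref{lem:connected} and~\ref{lem:retract}. By Lemma~\ref{lem:squares}, cartesian and cocartesian squares coincide. Proposition~\ref{prop:zero}(i), applied to a member satisfying (S2), shows that $\D$ is stable.

If $A$ is disconnected, then $\two\perp\two$ by Lemma~\ref{lem:retract}, and $\D$ is semiadditive by Lemma~\ref{lem:semi}. Theorem~\ref{thm:semi}, applied to a member satisfying (S4), shows that $\D$ is stable.
\end{proof}

This proves Theorem~A for non-empty $A$. For the empty category both statements of Theorem~A are false: it violates (S4), and Proposition~\ref{prop:counter}(iii) applies to it. We now turn to pairs of shapes.

\begin{thm}\label{thm:pointed}
The following are equivalent for homotopy finite categories $A$ and $B$.
\begin{enumerate}
\item A pointed derivator is stable if and only if $A\perp B$ in it.
\item Some component of $A$ has no terminal object, and some component of $B$ has no initial object.
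\end{enumerate}
\end{thm}
\begin{proof}
By Lemma~\ref{lem:finite}, statement (ii) says that $A$ and $B\op$ satisfy (S4). If this fails, then $\mathrm{Sup}$ or its opposite contradicts (i), by Proposition~\ref{prop:counter}(iii).

Assume (ii). We have $A\perp B$ in every stable derivator. Conversely, let $\D$ be pointed with $A\perp B$. The morphism $\Lim_B$ preserves zero objects and $A$-colimits. By Proposition~\ref{prop:pushouts}, it preserves the pushout of every span $X$ in $\D^B$ with $X_{0,1}\cong0$. Equivalently, $\colim_\ulcorner$ preserves $B$-limits of such spans.

The cone morphism is $C=\colim_\ulcorner\circ i_\ast$, where the continuous morphism $i_\ast\colon\D^{[1]}\to\D^\ulcorner$ is right extension by zero. Hence $C$ preserves $B$-limits. It also preserves zero objects. By the dual of Proposition~\ref{prop:pushouts}, $C$ preserves fibers. According to the main theorem of \cite{Gro16a}, a pointed derivator with this property is stable.
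\end{proof}

\begin{thm}\label{thm:two}
Suppose that each of $A$ and $B\op$ is either homotopy finite or connected of type FP. Then the following are equivalent.
\begin{enumerate}
\item A derivator is stable if and only if $A\perp B$ in it.
\item Both $A$ and $B\op$ satisfy \textup{(S2)}, \textup{(S3)}, and \textup{(S4)}.
\end{enumerate}
\end{thm}
\begin{proof}
Proposition~\ref{prop:counter} and its dual show that (i) implies (ii). Assume (ii). Then $A$ and $B$ are non-empty by (S4), and $A\perp B$ in every stable derivator by Theorem~\ref{thm:FP}. Conversely, let $A\perp B$ in $\D$.

Suppose that $A$ and $B$ are both disconnected, hence homotopy finite. Lemma~\ref{lem:retract} and its dual give $\two\perp\two$. So $\D$ is pointed by Lemma~\ref{lem:semi}, and stable by Theorem~\ref{thm:pointed}.

By duality, it remains to treat the case that $B$ is connected. The duals of Lemmas~\ref{lem:connected} and~\ref{lem:retract} give $A\perp\lrcorner$. We claim that $\ulcorner\perp\lrcorner$. If $A$ is connected, this follows from Lemmas~\ref{lem:connected} and~\ref{lem:retract}. Otherwise $A$ is homotopy finite, and $\Lim_\lrcorner$ preserves binary coproducts by Lemma~\ref{lem:retract}. It also preserves initial objects, since constant squares are cartesian. The claim then follows from Proposition~\ref{prop:pushouts}.

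By Lemma~\ref{lem:squares}, cartesian and cocartesian squares coincide in $\D$. Hence $\D$ is stable by Proposition~\ref{prop:zero}(ii).
\end{proof}

\begin{cor}
Let $A$ and $B$ be connected finite posets. The commutativity of $A$-colimits with $B$-limits characterizes stable derivators if and only if neither $A$ nor $B$ is rationally acyclic.
\end{cor}
\begin{proof}
In a poset, a weakly terminal object is terminal and makes the nerve contractible. So for connected finite posets (S2) implies (S3), and it implies (S4) by Lemma~\ref{lem:finite}. Now apply Theorem~\ref{thm:two}.
\end{proof}

\begin{egs}\leavevmode
\begin{enumerate}
\item Let $O$ be the poset with two minimal elements, both lying below two maximal elements. A derivator is stable if and only if $O\perp O$.
\item A pointed derivator is stable if and only if coequalizers and equalizers commute. Without the zero object this is false.
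\item The categories $\coprod_{\mathbb N}\ulcorner$, $\ulcorner$, $P$, and $\two$ violate (S1), (S2), (S3), and (S4), respectively, and each of them satisfies the other three conditions.
\item Theorem~A applies to $B\mathbb N\sqcup\one$, but $B\Z\sqcup\one$ violates (S4). Thus a semiadditive derivator is stable as soon as homotopy coinvariants of endomorphisms commute with all limits, and the corresponding statement for automorphisms is false.
\end{enumerate}
\end{egs}

\begin{rmk}\label{rmk:open}
Two variants are not settled here. First, we do not know whether Theorem~\ref{thm:semi} holds for all pointed derivators when $A$ is of type FP. This is what would be needed to allow the empty category as a member of $\Phi$ in Theorem~\ref{thm:one}. By Theorem~\ref{thm:pointed}, it does hold when $A$ is homotopy finite. Second, Theorem~\ref{thm:two} does not cover arbitrary pairs of small categories. Such an extension would have to deal with pairs which commute in all stable derivators although neither $A$ nor $B\op$ is of type FP.
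\end{rmk}

\end{document}
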